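\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\mbP}{\mathbb P}
\newcommand{\mbE}{\mathbb E}
\newcommand{\Pu}{\mathbb P^{\uparrow}}
\newcommand{\Eu}{\mathbb E^{\uparrow}}
\newcommand{\Pn}{\mathbb P^{(n)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title{Optimal estimation in branching processes conditioned on survival: two, three, four, or all moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the offspring distribution of a Galton--Watson process can be estimated from the population counts of one trajectory that has survived $n$ generations. For every offspring moment and every offspring probability we find the minimax rate, uniformly in $n$, in the initial size and in the offspring mean $m$. The rates are attained by explicit estimators which are the same in the subcritical, critical and supercritical cases. For a fixed initial size there are four phases, in which exactly two, three, four, or all moments can be estimated consistently. The fourth moment requires $1-m\gg(n\log n)^{-1/2}$, and the whole distribution requires $1-m\gg n^{-1/2}$. Near criticality our estimators of the third and fourth cumulants are asymptotically normal and efficient. We also give an exact criterion for distinguishing two supercritical processes with finite variance, and the optimal rates for discretely observed birth-and-death processes with multiple births.
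\end{abstract}

\section{Introduction}\label{sec:intro}

Branching processes are fitted to endangered populations, to disease outbreaks and to cell lineages. The data are often a single sequence of counts $Z_0,\dots,Z_n$, which is available only because the population did not die out. One would like to recover from it the offspring distribution, since this determines the risk of extinction. There are two obstacles. Survival biases the sample, and each count is a sum over many parents, so that the central limit theorem hides the details of their reproduction.

The first obstacle leads to the notion of \emph{$C$-consistency} \cite{Pakes,BHM22}. An estimator $\tilde\theta_n$ of $\theta$ has this property if
\[
\mbP\big(|\tilde\theta_n-\theta|>\eta\mid Z_n>0\big)\to0\qquad\text{for every }\eta>0 .
\]
Braunsteins, Hautphenne and Minuesa constructed $C$-consistent estimators for the offspring mean and variance of a subcritical Galton--Watson process \cite{BHM22}, and for parametric population-size-dependent processes \cite{BHM25}. Hautphenne and Horton \cite{HH} did so for the rates and litter size probabilities of a continuously observed subcritical birth-and-death process. They also proposed estimation from counts at discrete times, and observed numerically that it is less accurate. Likelihood methods for finite-state birth-and-death processes conditioned on survival are developed in \cite{LGK}.

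The second obstacle is best understood for supercritical processes. There the mean and variance can be estimated \cite{Harris,Heyde,Dion}, and Lockhart \cite{Lockhart} showed under a moment condition that, apart from the lattice, nothing else can. See \cite{Guttorp} for an account, and \cite{WW,BHK} for processes with immigration or control. Winnicki \cite[Theorem 4.5]{Winnicki} proved a non-existence theorem for critical processes with immigration. The corresponding loss of information for compound Poisson processes is studied in \cite{Duval}.

These results on branching processes concern a fixed offspring distribution. They do not say how long a slowly declining population must be followed before a given parameter can be estimated, or how accurately. We answer both questions, for all values of the offspring mean $m$ at once. When $Z_0$ is fixed and $m$ may depend on $n$, the qualitative answer is as follows.
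\begin{center}
\begin{tabular}{l|l}
offspring mean & consistently estimable moments\\ \hline
$\liminf m>1$ & the first two\\
$m\to1$ and $1-m\le O((n\log n)^{-1/2})$ & the first three\\
$(n\log n)^{-1/2}\ll1-m\le O(n^{-1/2})$ & the first four\\
$1-m\gg n^{-1/2}$ & all, and the whole distribution
\end{tabular}
\end{center}
Our main result is the quantitative form of this table. Theorem~\ref{thm:upper} bounds the errors of a family of explicit estimators, and Theorem~\ref{thm:lower} shows that no estimator has errors of smaller order. Theorem~\ref{thm:clt} gives the optimal constants for the third and fourth cumulants near criticality. We then treat fixed distributions under weak moment assumptions, and find that Lockhart's conclusion can fail if only the variance is finite (Theorem~\ref{thm:fixed}). Lastly, we find the optimal rate for joint estimation from counts in the model of \cite{HH} with bounded litters (Theorem~\ref{thm:bd}). Throughout, the process has a single type and the offspring distribution charges $0$, $1$ and $2$.

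The proofs combine a uniform comparison between the conditioned process and the $Q$-process, estimates of the time the latter spends at small sizes, and a bound on the Hellinger distance between convolution powers. We use several known devices: size-biasing \cite{LPP}, inverse weighting of size-biased data \cite{Cox}, the shape function of a generating function \cite{Kersting}, the Bernoulli part of a lattice variable \cite{DM}, and the Hellinger process \cite{KLS}.

Sections~\ref{sec:model} and~\ref{sec:cond} set up the model and the conditioning. Section~\ref{sec:main} contains the main results, Section~\ref{sec:fixed} concerns fixed distributions, and Section~\ref{sec:bd} birth-and-death processes. The proofs are in Section~\ref{sec:proofs}, with two analytic lemmas deferred to Appendix~\ref{sec:app}.

\section{Galton--Watson processes}\label{sec:model}

Let $\xi,\xi_1,\xi_2,\dots$ be independent with distribution $p=(p_x)_{x\ge0}$, and let $S_N=\xi_1+\dots+\xi_N$. The Galton--Watson process starts from $Z_0=z\ge1$, and given $Z_j=N$ its next value is distributed as $S_N$. We write $\kappa_1=m$, $\kappa_2=\sigma^2$, $\kappa_3$, $\kappa_4$ for the cumulants of $\xi$, and $p(g)=\mbE g(\xi)$. The generating function of $\xi$ is $f$, and $f_j$ is its $j$th iterate. For $r\ge2$ and $0<\alpha<1/3$, let
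\[
\cP_r(\alpha)=\big\{p:\ p_0,p_1,p_2\ge\alpha,\ \ \mbE\xi^r\le1/\alpha\big\}.
\]
This class is convex, and on it $m$ and $\sigma^2$ are bounded away from $0$ and $\infty$. The letters $c,C$ denote positive constants which may depend on $r$, $\alpha$ and other fixed quantities, but not on $n$, $z$ or $p$. The same holds for the constants implicit in $\asymp$. Sums over $j$ run over $0\le j<n$ unless a range is shown.

Define
\[
\ell_j=1+m+\dots+m^{j-1},\qquad a_j=zm^j+\ell_j ,
\]
with $\ell_0=0$. We shall see that $a_j$ is the typical size of generation $j$ in a surviving population. All our rates are expressed through five numbers,
\begin{equation}\label{Ik}
I_k=1+\sum_j w_k(a_j),\qquad (w_1,\dots,w_5)(a)=\Big(a,\ 1,\ \frac1a,\ \frac{\log(ea)}{a^2},\ \frac1{a^2}\Big).
\end{equation}
They depend only on $(n,z,m)$, and $I_1\ge\dots\ge I_5$. Their observable counterparts are
\[
J_k=1+\sum_j Z_j^{2-k},\qquad 1\le k\le5 .
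\]

Suppose for illustration that $z$ is fixed. If $m=1-\eps\le1$, then $a_j\asymp\min(j+1,1/\eps)$, so $I_1\asymp n\min(n,1/\eps)$, $I_2\asymp n$ and
\begin{equation}\label{Isub}
I_3\asymp\log(en)+n\eps,\qquad I_4\asymp1+n\eps^2\log(e/\eps),\qquad I_5\asymp1+n\eps^2 .
\end{equation}
If $m>1$, then
\begin{equation}\label{Isup}
I_3\asymp\log\big(e+\min\{n,1/(m-1)\}\big),\qquad I_4\asymp I_5\asymp1 .
\end{equation}

\section{The conditioned process}\label{sec:cond}

Let $\cF_n=\sigma(Z_0,\dots,Z_n)$. The law of the data is $\Pn=\mbP(\,\cdot\mid Z_n>0)$, restricted to $\cF_n$. The law $\Pu$ of the $Q$-process \cite{AN} has density $Z_n/(zm^n)$ with respect to $\mbP$ on each $\cF_n$. We use this definition for every value of $m$. Under $\Pu$ the process is a Markov chain on the positive integers with kernel
\begin{equation}\label{Q}
Q(N,y)=\frac{y}{mN}\,\mbP(S_N=y).
\end{equation}
This is the law of $\hat\xi+S_{N-1}$, where $\hat\xi$ is independent of $S_{N-1}$ and has the size-biased distribution $(xp_x/m)$. On $\cF_n$,
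\begin{equation}\label{density}
\frac{d\Pn}{d\Pu}=\frac{1/Z_n}{\Eu[1/Z_n]} .
\end{equation}
We add a subscript $p$ when several offspring distributions are involved, and write $\Eu_{p,x}$ when the initial size is $x$ instead of $z$. The total variation distance on $\cF_n$, with values in $[0,1]$, is $\|\cdot\|_n$.

For a fixed subcritical distribution, the two processes can be coupled so that they agree except during a final period of length $O(\log n)$ \cite{BHM22,HH}. This fails at criticality. The following weaker comparison holds in all regimes.

\begin{prop}\label{prop:compare}
For all $n,z\ge1$, $p,q\in\cP_2(\alpha)$ and $A\in\cF_n$,
\[
\Pn(A)\le C\,\Pu(A)^c,\qquad \Pu(A)\le C\,\Pn(A)^{1/2},\qquad
\|\Pn_p-\Pn_q\|_n\le C\,\|\Pu_p-\Pu_q\|_n^c .
\]
\end{prop}

We write $Y=O_P(b)$ if
\[
\lim_{K\to\infty}\ \sup_{n,z\ge1}\ \sup_{p\in\cP_r(\alpha)}\Pn_p(|Y|>Kb)=0 .
\]
By Proposition~\ref{prop:compare}, the meaning is unchanged if $\Pn$ is replaced by $\Pu$.

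\section{Optimal estimation of the offspring distribution}\label{sec:main}

\subsection{The estimators}

The kernel \eqref{Q} size-biases each transition and suppresses jumps to $0$. Both effects can be undone. For a function $\phi$, set
\[
T_j\phi=\frac{mZ_j}{Z_{j+1}}\,\phi(Z_{j+1})+p_0^{Z_j}\,\phi(0).
\]
Then
\begin{equation}\label{unbias}
\Eu[T_j\phi\mid\cF_j]=\mbE\,\phi(S_N)\qquad\text{on }\{Z_j=N\}.
\end{equation}
Only $p_0$ and $m$ enter $T_j$, so we estimate these first. Let $V_x$ be the number of $j<n$ with $Z_j=x$, and $V_{xy}$ the number of those for which $Z_{j+1}=y$. The identity $p_0=Q(2,1)/Q(1,1)$ and the case $\phi=1$ of \eqref{unbias} suggest
\[
\tilde p_0=\frac{V_{21}V_1}{V_2V_{11}},\qquad
\tilde\kappa_1=\tilde m=\frac{\sum_jZ_j(1-\tilde p_0^{Z_j})}{\sum_jZ_j^2/Z_{j+1}},\qquad
\tilde p_x=\frac{\tilde m\,V_{1x}}{x(1+V_1)}\quad(x\ge1).
\]
We put $\tilde p_0=0$ if the first ratio is undefined or is at least $1$. Let $\tilde T_j$ be $T_j$ with $(\tilde m,\tilde p_0)$ in place of $(m,p_0)$. The polynomials
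\[
H_2(x,v)=x^2,\qquad H_3(x,v)=x^3-3vx,\qquad H_4(x,v)=x^4-6vx^2+3v^2
\]
satisfy $\mbE H_k(S_N-mN,\sigma^2N)=N\kappa_k$. We therefore define, successively for $k=2,3,4$,
\begin{equation}\label{kappa}
\tilde\kappa_k=\frac1{J_k}\sum_jZ_j^{1-k}\,\tilde T_j\tilde\phi_j,\qquad \tilde\phi_j(y)=H_k(y-\tilde mZ_j,\ \tilde\kappa_2Z_j).
\end{equation}
These estimators involve no tuning parameter and no knowledge of the regime.

\begin{theorem}[Uniform rates]\label{thm:upper}
Let $r\ge8$ and $0\le b<r/2$. Then
\[
\sum_{k=1}^4\sqrt{I_k}\,|\tilde\kappa_k-\kappa_k|+\sqrt{I_5}\,\sum_{x\ge0}(1+x)^b\,|\tilde p_x-p_x|=O_P(1).
\]
The same holds with each $I_k$ replaced by $J_k$.
\end{theorem}

\subsection{Optimality}

The next theorem identifies the scale at which two offspring distributions become distinguishable. For $p,q\in\cP_8(\alpha)$, let $\Delta_k=\sum_xx^k(q_x-p_x)$ and $d(p,q)^2=\sum_x(1+x)^8(\sqrt{q_x}-\sqrt{p_x})^2$. With the $I_k$ computed at $p$, put
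\[
D_+^2=\sum_{k=1}^4I_k\Delta_k^2+I_5\,d(p,q)^2,\qquad D_-^2=\sum_{k=1}^4I_k\Delta_k^2+I_5\,\|p-q\|_{\ell^1}^2 .
\]
If $p$ and $q$ are supported on a fixed finite set, on which $p$ is bounded below, then $D_+\asymp D_-$.

\begin{theorem}[Distance between conditioned processes]\label{thm:lower}
For every $\eta>0$ there are $c,C>0$ such that, for all $n,z\ge1$ and $p,q\in\cP_8(\alpha)$,
\begin{itemize}
\item[(i)] if $D_+\le c$, then $\|\Pn_p-\Pn_q\|_n\le\eta$;
\item[(ii)] if $D_-\ge C$, then $\|\Pn_p-\Pn_q\|_n\ge1-\eta$.
\end{itemize}
\end{theorem}

Let $g$ be a non-constant function of polynomial growth on $\{0,1,\dots\}$. Define its \emph{order} $k$ to be its degree if $g$ is a polynomial of degree at most $4$, and to be $5$ otherwise. The $k$th forward difference of $g$ is then non-zero at some point $x_0$.

\begin{cor}[Minimax rates]\label{cor:minimax}
Let $g$ have order $k$. Let $r\ge8$ and, if $k=5$, suppose that $g(x)=O(x^b)$ with $b<r/2$. Then the minimax rate for $p(g)$ is $I_k^{-1/2}$, in the following sense.
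\begin{itemize}
\item[(i)] There is an estimator of $p(g)$ with error $O_P(I_k^{-1/2})$.
\item[(ii)] Let $n,z\ge1$, and let $p\in\cP_r(\alpha)$ satisfy $p_x\ge\alpha$ for $x_0\le x\le x_0+k$. There is $q\in\cP_r(\alpha/2)$, with the same first $k-1$ moments as $p$, such that every estimator $\tilde\theta$ satisfies
\[
\max_{p'\in\{p,q\}}\Pn_{p'}\big(|\tilde\theta-p'(g)|\ge cI_k^{-1/2}\big)\ge\tfrac13 .
\]
\end{itemize}
\end{cor}

The lower bound thus persists when all moments of lower order are known. Now fix $z$, and let $(m_n)$ be bounded away from $0$ and $\infty$. Call a parameter \emph{estimable} if, for some $r$ and every $\alpha$, it has an estimator which is $C$-consistent uniformly over the distributions in $\cP_r(\alpha)$ with mean $m_n$.

\begin{cor}[The four phases]\label{cor:phases}
The first two moments are always estimable. The third is estimable if and only if $\limsup m_n\le1$, the fourth if and only if $(1-m_n)\sqrt{n\log n}\to\infty$, and the fifth if and only if $(1-m_n)\sqrt n\to\infty$. The last condition is also necessary and sufficient for each higher moment, for each $p_x$, and for the whole distribution in $\ell^1$.
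\end{cor}

\begin{rem}
The phases have a simple informal explanation. A transition from size $N$ carries information of order $N^{2-k}$ about the $k$th cumulant. When $m=1-\eps$, a surviving population spends a fraction of order $\eps^2N$ of its time at each size $N\le1/\eps$. The total information is then of order $n\eps^2\sum_{N\le1/\eps}N^{3-k}$. This sum grows like a power of $1/\eps$ for $k\le3$, logarithmically for $k=4$, and is bounded for $k\ge5$.
\end{rem}

\begin{rem}
For fixed $x,j\ge1$, the probability $f_j(0)^x$ that $x$ individuals die out within $j$ generations also has minimax rate $I_5^{-1/2}$. It is Lipschitz in $p\in\ell^1$, which gives the upper bound. If $p_0,\dots,p_5\ge\alpha$, adding $t(1-s)^5$ to $f(s)$, for small $t>0$, preserves four moments and raises $f_j(0)$ by at least $ct$. Theorem~\ref{thm:lower}(i) then gives the lower bound. So, for fixed $z$, a decline at rate $\eps$ can be detected after order $1/\eps$ generations, but the extinction risk of a small group can be estimated only after order $1/\eps^2$.
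\end{rem}

Near criticality, $\tilde\kappa_3$ and $\tilde\kappa_4$ are optimal including the constant. Let $\nu^k$ be the signed measure with generating function $(s-1)^k/k!$. Adding $t\nu^k$ to $p$ increases $\kappa_k$ by $t$ and preserves the lower cumulants.

\begin{theorem}[Asymptotic normality and efficiency]\label{thm:clt}
Let $k\in\{3,4\}$. Let $z$ and $p\in\cP_{10}(\alpha)$ depend on $n$ in such a way that $m\to1$ and $I_k\to\infty$, and put $v=k!\,\sigma^{2k}$. Under $\Pn_p$, we have $J_k/\Eu J_k\to1$ in probability and
\[
W_n:=\sqrt{J_k/v}\,(\tilde\kappa_k-\kappa_k)\xrightarrow{d}\mathcal N(0,1).
\]
If also $p_0,\dots,p_k\ge\alpha$, then for each $\beta\in\mathbb R$ and $t=\beta\sqrt{v/\Eu J_k}$,
\begin{equation}\label{LAN}
\log\frac{d\Pn_{p+t\nu^k}}{d\Pn_p}=\beta W_n-\frac{\beta^2}2+o_P(1).
\end{equation}
\end{theorem}

By \eqref{LAN}, the submodel is locally asymptotically normal with central sequence $W_n$, so $\tilde\kappa_k$ is efficient in the sense of H\'ajek \cite{Hajek}. Replacing $\sigma^2$ by $\tilde\kappa_2$ in $v$ gives confidence intervals. For fixed $z$ and a fixed critical distribution, Kolmogorov's estimate \cite{AN} gives $\Eu[1/Z_j]=\mbP(Z_j>0)/z\sim2/(\sigma^2j)$, and therefore
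\[
\sqrt{\log n}\,(\tilde\kappa_3-\kappa_3)\xrightarrow{d}\mathcal N(0,3\sigma^8).
\]

\section{Consistent estimation for a fixed offspring distribution}\label{sec:fixed}

Fewer moments are needed when the distributions do not depend on $n$. Fix $z$, and say that $p$ and $q$ are \emph{separable} if $\|\Pn_p-\Pn_q\|_n\to1$. A parameter with a $C$-consistent estimator must take the same value at any two distributions which are not separable.

\begin{theorem}[Separability]\label{thm:fixed}
Let $p\ne q$ have finite variances, and let both charge $0$, $1$ and $2$.
\begin{itemize}
\item[(i)] If one of them is subcritical, or if their means or variances differ, they are separable.
\item[(ii)] If both have mean $1$, the same variance and finite fourth moments, they are separable if and only if their third moments differ.
\item[(iii)] If both have the same mean $m>1$ and the same variance, they are separable if and only if
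\begin{equation}\label{criterion}
\int_1^\infty\Psi(y)^2\,\frac{dy}y=\infty,\qquad\text{where}\quad\Psi(y)=\sum_{x>y}x^2(q_x-p_x).
\end{equation}
\end{itemize}
\end{theorem}

Part (i) is elementary and is included for completeness. Under $\Pu$, the process $Z-1$ is a branching process with immigration, so the negative half of (ii) should be regarded as a version of Winnicki's result \cite{Winnicki}.

Part (iii) gives the exact range of Lockhart's conclusion for these distributions. Since $\log\min(x,x')\le\sqrt{\log x\log x'}$, the integral is finite if $\mbE[\xi^2\sqrt{\log(1+\xi)}]<\infty$ under both $p$ and $q$. On the other hand, let $p_x\asymp x^{-3}(\log x)^{-3/2}$ for large $x$, and let $q$ have finite support and the same mean and variance. Then $|\Psi(y)|\asymp(\log y)^{-1/2}$, and a single trajectory tells $p$ from $q$.

\section{Joint estimation in birth-and-death processes}\label{sec:bd}

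Consider the model of \cite{HH} with litters of size at most $M$, where $M\ge2$ is known. Each individual dies at rate $\mu$, and is replaced by $k$ individuals at rate $\lambda_k$, $2\le k\le M$. The birth rate is $\lambda=\sum_k\lambda_k$, the mean litter size is $\bar m=\sum_kk\lambda_k/\lambda$, and the growth rate $\rho=\lambda(\bar m-1)-\mu$ may have either sign. The parameter $\theta=(\mu,\lambda_2,\dots,\lambda_M)$ lies in a compact box $\Theta\subset(0,\infty)^M$.

For a fixed $\delta>0$, the population is counted at times $0,\delta,\dots,n\delta$, and is conditioned to be alive at the last count. The counts form a Galton--Watson process. We define $I_k$ by \eqref{Ik}, using its offspring mean $m=e^{\rho\delta}$.

\begin{theorem}[Optimal rate from counts]\label{thm:bd}
Let $I=I_{\min(M,5)}$. There is an estimator of $\theta$ with error $O_P(I^{-1/2})$, uniformly in $n,z\ge1$ and $\theta\in\Theta$. The rate $I^{-1/2}$ is optimal at every $\theta\in\Theta$, in the two-point sense of Corollary~\ref{cor:minimax}(ii), for each of $\mu,\lambda,\lambda_2,\dots,\lambda_M$, and for $\bar m$ if $M\ge3$.
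\end{theorem}

For fixed $z$, small $\rho<0$ and a long observation time $t=n\delta$, the optimal squared error for $\mu$ is thus of order
\[
\frac1t,\qquad\frac1{t|\rho|},\qquad\frac1{t\rho^2\log(1/|\rho|)},\qquad\frac1{t\rho^2}
\]
for $M=2$, $M=3$, $M=4$ and $M\ge5$ respectively. Under continuous observation, the asymptotic variance in \cite[Theorem 2]{HH} is of order $|\rho|/t$. No estimator based on the counts can avoid this loss.

\section{Proofs}\label{sec:proofs}

We work under $\Pu$ unless stated otherwise, and begin with four lemmas. For $s\in[0,1)$, write $u=1-s$ and
\[
G_j(s)=\frac{f_j'(s)}{m^j}=\prod_{i<j}\frac{f'(f_i(s))}m .
\]
Differentiating $\mbE s^{Z_j}=f_j(s)^z$ gives
\begin{equation}\label{pgf}
\Eu s^{Z_j-1}=f_j(s)^{z-1}G_j(s).
\end{equation}

\begin{lemma}\label{lem:gf}
There is $\gamma>0$ such that, on $\cP_2(\alpha)$ and for all $j\ge0$ and $y>0$,
\begin{gather}
1-f_j(s)\asymp\frac{m^ju}{1+u\ell_j},\label{uj}\\
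\Pu(Z_j\le y)\le C(y/a_j)^{1+\gamma},\qquad\Eu Z_j\asymp a_j,\qquad\Eu[1/Z_j]\asymp1/a_j .\label{size}
\end{gather}
On $\cP_3(\alpha)$, whenever $m^j\le2$,
\begin{equation}\label{square}
G_j(s)\asymp(1+u\ell_j)^{-2},\qquad\Eu s^{Z_j-1}\le C(1+ua_j)^{-2}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:gf}.

\begin{lemma}\label{lem:occ}
On $\cP_3(\alpha)$, for $1\le k\le5$, we have $\Eu J_k\le CI_k$ and $I_k/J_k=O_P(1)$. Moreover $I_5/(1+V_1)=O_P(1)$ and $J_4-\Eu J_4=O_P(\sqrt{I_4})$.
\end{lemma}

\noindent\textbf{Proof.}
\emph{Step 1. The cases $k\le3$.} We have $J_2=I_2$. For $k=1,3$ the upper bounds follow from \eqref{size}. The lower bounds follow from \eqref{size}, Markov's inequality and
\[
\Big(\sum_ja_j\Big)^2\le\sum_jZ_j\sum_j\frac{a_j^2}{Z_j},\qquad
\Big(\sum_j\frac1{a_j}\Big)^2\le\sum_j\frac1{Z_j}\sum_j\frac{Z_j}{a_j^2}.
\]

\emph{Step 2. Upper bounds for $k=4,5$.} For integers $x\ge1$ we have $x^{2-k}\asymp\int_0^1u^{k-3}s^{x-1}ds$. If $m^j\le2$, then \eqref{square} gives
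\[
\Eu Z_j^{2-k}\le C\int_0^1\frac{u^{k-3}\,du}{(1+ua_j)^2}\asymp w_k(a_j).
\]
If $m^j>2$, then $a_j\ge m^j/(2(m-1))$. The sum of $1/a_j$ over these $j$ is at most $2$, so by \eqref{size} they contribute at most $C$.

\emph{Step 3. Lower bounds for $k=4,5$.} If $m\ge1$, then $a_j\ge j+1$, so $I_4$ and $I_5$ are bounded and nothing remains to be proved. Let $m=1-\eps<1$. Let $j_0$ be the first $j\ge0$ with $zm^j\le1/\eps$, and let $n_*=\max(n-j_0,0)$. Then $\sum_{j<j_0}1/a_j\le1$, while $c\min(j+1,1/\eps)\le a_j\le2/\eps$ for $j\ge j_0$. Hence
\begin{equation}\label{Istar}
I_k\asymp1+n_*w_k(1/\eps).
\end{equation}

Put $F(x)=x^{-2}$ if $k=4$, and $F(x)=\mathbf 1_{\{x=1\}}$ if $k=5$. Then $F(x)=\int s^{x-1}\pi(ds)$, where $\pi(ds)=\log(1/s)\,ds$ or $\pi$ is the unit mass at $0$. Let $\varphi_l=\int G_l\,d\pi$. By \eqref{square}, $\varphi_l\asymp w_k(1+\ell_l)$. The sequence $\varphi_l$ decreases to a limit $\varphi\asymp w_k(1/\eps)\le\eps$.

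For $i\ge1/\eps$, \eqref{uj} gives $1-f_i(s)\le C\eps m^i$. Since $1-f'(s)/m\le Cu$, the product formula for $G_l$ yields $\varphi_l-\varphi\le Cm^l\varphi_l\le C\eps m^l$ for $l\ge1/\eps$. For $l<1/\eps$ we have $\varphi_l\le Cw_k(l+1)$, which is summable. Therefore
\begin{equation}\label{excess}
\sum_{l\ge0}(\varphi_l-\varphi)\le C .
\end{equation}
By \eqref{pgf},
\[
\Eu[F(Z_{j+l})\mid\cF_j]\le\varphi_l,\qquad \Eu F(Z_j)\ge\varphi\,\{1-z(1-f_j(0))\}.
\]
Also $z(1-f_j(0))\le Cm^{j-j_0}$ for $j\ge j_0+1/\eps$. So $A=\sum_{j_0\le j<n}F(Z_j)$ satisfies $\Eu A\ge n_*\varphi-C\varphi/\eps\ge n_*\varphi-C$. By \eqref{excess},
\[
\Eu A^2\le2\sum_{j_0\le j<n}\varphi_j\,\{(n-j)\varphi+C\}\le(n_*\varphi)^2+C(1+n_*\varphi).
\]
It follows that $\Eu(A-n_*\varphi)^2\le C(1+n_*\varphi)$. With \eqref{Istar}, this gives $I_k/(1+A)=O_P(1)$ and $\mathrm{Var}(A)\le CI_k$. For $k=5$ we have $J_5\ge1+V_1\ge1+A$. For $k=4$, the variable $J_4-1-A$ is non-negative with bounded mean. All the claims follow. \hfill$\square$

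\medskip

For two offspring distributions $p$ and $q$, set
\[
\nu=q-p,\qquad\tau_x=(\sqrt{q_x}-\sqrt{p_x})^2,\qquad h_N=\sum_y\Big(\sqrt{Q_q(N,y)}-\sqrt{Q_p(N,y)}\Big)^2 .
\]
Note that $\tau_x\le|\nu_x|$ and $\nu_x^2\le2\tau_x(p_x+q_x)$. The next lemma is the source of all our lower bounds. Its essential feature is that every term, including the remainders, vanishes as $q$ approaches $p$. It is proved in Appendix~\ref{app:hell}.

\begin{lemma}\label{lem:hell}
For $p,q\in\cP_2(\alpha)$, $N\ge1$ and $k\in\{3,4,5\}$,
\begin{multline*}
h_N\le C\Big[\sum_{i=1}^{k-1}N^{2-i}\Big(\sum_{x\le\sqrt N}x^i\nu_x\Big)^2+N^{2-k}\Big(\sum_{x\le\sqrt N}x^k|\nu_x|\Big)^2\\
+\sum_{x>\sqrt N}(N+x)\tau_x+e^{-cN}\sum_x\tau_x\Big].
\end{multline*}
\end{lemma}

The last lemma is a standard consequence of the theory of Hellinger processes \cite{KLS}. We include its short proof.

\begin{lemma}\label{lem:path}
We have $\|\Pu_p-\Pu_q\|_n\le3\big(\Eu_p\sum_jh_{Z_j}\big)^{1/2}$. If $\sum_{j\ge0}h_{Z_j}=\infty$ $\Pu_p$-a.s., then $\|\Pu_p-\Pu_q\|_n\to1$.
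\end{lemma}

\noindent\textbf{Proof.}
Under $\Pu_p$, let $\Lambda_j=\prod_{i<j}\{Q_q(Z_i,Z_{i+1})/Q_p(Z_i,Z_{i+1})\}^{1/2}$. The distance equals $\Eu_p(1-\Lambda_n^2)^+$. Given $\cF_j$, the increment $\Lambda_{j+1}-\Lambda_j$ has mean $-\Lambda_jh_{Z_j}/2$ and second moment at most $\Lambda_j^2h_{Z_j}$. Hence $(\Lambda_j-1)^2$ increases in conditional mean by at most $\Lambda_jh_{Z_j}$. If $T$ is the first time that $\Lambda_j>2$, then $\Eu_p(\Lambda_{n\wedge T}-1)^2\le2\,\Eu_p\sum_jh_{Z_j}$. Since $(1-\Lambda_n^2)^+\le2|\Lambda_{n\wedge T}-1|$, the first claim follows. For the second, $\Lambda_n\exp(\frac12\sum_jh_{Z_j})$ is a non-negative supermartingale, so $\Lambda_n\to0$ a.s. \hfill$\square$

\subsection{Proof of the result in Section \ref{sec:cond}}

\noindent\textbf{Proof of Proposition \ref{prop:compare}.}
By \eqref{size}, $a_n/Z_n$ is bounded in $L^{1+\gamma/2}(\Pu)$, and its mean is bounded below. So \eqref{density} and H\"older's inequality give the first bound. The Cauchy--Schwarz inequality gives $\Pu(A)^2\le\Pn(A)\,\Eu[Z_n]\,\Eu[1/Z_n]$, and hence the second.

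For the third we may assume that $\|\Pu_p-\Pu_q\|_n\le1/2$. By \eqref{size}, under each of the two laws $Z_n$ is within a constant factor of the corresponding $a_n$ with probability at least $4/5$. The two values of $a_n$ are therefore comparable. By H\"older's inequality,
\[
\int\frac{a_n}{Z_n}\,|d\Pu_p-d\Pu_q|\le C\,\|\Pu_p-\Pu_q\|_n^c ,
\]
where the measures are restricted to $\cF_n$. The two weighted measures have masses bounded below, and normalising them gives $\Pn_p$ and $\Pn_q$. \hfill$\square$

\subsection{Proofs of the results in Section \ref{sec:main}}

\noindent\textbf{Proof of Theorem \ref{thm:upper}} (Uniform rates).
By Lemma~\ref{lem:occ} it suffices to prove the version with $I_k$.

\emph{Step 1. The estimator $\tilde p_0$.} For $x\in\{1,2\}$, the variable $V_{xy}-Q(x,y)V_x$ is a sum of martingale differences. Since $V_x\le8J_5$,
\begin{equation}\label{counts}
\Eu\big(V_{xy}-Q(x,y)V_x\big)^2\le C\,Q(x,y)\,I_5 .
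\end{equation}
We claim that $\tilde p_0-p_0=O_P(I_5^{-1/2})$ and $1/(1-\tilde p_0)=O_P(1)$. It is enough to check this along sequences of $(n,z,p)$ on which $I_5$ is bounded or tends to infinity. In the first case, use $|\tilde p_0-p_0|\le1$ and $1/(1-\tilde p_0)\le1+V_2V_{11}$. In the second, $V_1$ is of exact order $I_5$ by Lemma~\ref{lem:occ}. So is $V_2\ge V_{12}-1$, by \eqref{counts} and $Q(1,2)\ge c$. The claim then follows from \eqref{counts}, $Q(1,1)\ge c$ and $p_0\le1-2\alpha$.

By the mean value theorem, $\sup_NN^4|\tilde p_0^N-p_0^N|=O_P(I_5^{-1/2})$. As $J_5=O_P(I_5)$,
\begin{equation}\label{ext}
\sum_jZ_j\,|\tilde p_0^{Z_j}-p_0^{Z_j}|=O_P(\sqrt{I_5}),\qquad\sum_jZ_j\,p_0^{Z_j}=O_P(I_5).
\end{equation}

\emph{Step 2. The mean.} Put $\omega_j=mZ_j/Z_{j+1}$ and $X_j=(Z_{j+1}-mZ_j)/\sqrt{Z_j}$. For $1\le a\le3$,
\begin{equation}\label{mom}
\Eu\big[\omega_j^a(1+|X_j|)^r\mid\cF_j\big]\le C .
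\end{equation}
Indeed, on $\{Z_j=N\}$ the left side equals
\[
\mbE\big[(mN/S_N)^{a-1}(1+|S_N-mN|/\sqrt N)^r;\ S_N>0\big].
\]
On $\{S_N\ge mN/2\}$ we apply Rosenthal's inequality. On the complement the integrand is bounded by a polynomial in $N$. The complement has probability at most $e^{-cN}$, because the $\xi_i$ are non-negative with bounded second moment.

The definition of $\tilde m$ gives
\[
(\tilde m-m)\sum_j\frac{Z_j^2}{Z_{j+1}}=\sum_jZ_j(1-p_0^{Z_j}-\omega_j)+\sum_jZ_j(p_0^{Z_j}-\tilde p_0^{Z_j}).
\]
By \eqref{unbias}, the first sum on the right is a sum of martingale differences. Since $Z_j(1-\omega_j)=\sqrt{Z_j}\,\omega_jX_j/m$, its variance is at most $CI_1$ by \eqref{mom}. The second sum is covered by \eqref{ext}. The sum on the left is at least $(\sum_jZ_j)^2/\sum_jZ_{j+1}$, and $\Eu\sum_jZ_{j+1}\le CI_1$. By Lemma~\ref{lem:occ},
\[
e_1:=\tilde m-m=O_P(I_1^{-1/2}).
\]

\emph{Step 3. The higher cumulants.} We treat $k=2$ first. For $k=3,4$ we may then use that $e_2:=\tilde\kappa_2-\kappa_2=O_P(I_2^{-1/2})$. For $k=2$, all terms below which contain $e_2$ are absent.

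For a polynomial $H$, let $T_jH(X)$ denote $T_j$ applied to $y\mapsto H(X)$, where $X=(y-mZ_j)/\sqrt{Z_j}$. If $H$ has degree at most $4$ and bounded coefficients, \eqref{mom} shows that $T_jH(X)$ has bounded conditional second moment. By \eqref{unbias}, the variables
\[
\zeta_j=Z_j^{1-k/2}\,T_jH_k(X,\sigma^2)-\kappa_kZ_j^{2-k}
\]
are martingale differences. Their sum $\cM_k=\sum_j\zeta_j$ has variance at most $CI_k$.

We have $\tilde T_j\phi=(\tilde m/m)T_j\phi+\{\tilde p_0^{Z_j}-(\tilde m/m)p_0^{Z_j}\}\phi(0)$. Also $\max_jZ_j^{-k}|\tilde\phi_j(0)|=O_P(1)$ and
\[
\tilde\phi_j(y)=Z_j^{k/2}H_k\big(X-e_1\sqrt{Z_j},\ \sigma^2+e_2\big).
\]
Using \eqref{ext} and expanding the polynomial, we obtain
\begin{equation}\label{expand}
J_k\tilde\kappa_k=\frac{\tilde m}m\big\{\kappa_k(J_k-1)+\cM_k+\mathcal E\big\}+O_P(\sqrt{I_5}).
\end{equation}
Here $\mathcal E$ is a fixed linear combination, over $i+l\ge1$, of the terms
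\[
\mathcal E_{il}=\sum_jZ_j^{1-k/2}\,(e_1\sqrt{Z_j})^i\,e_2^l\,Y_j^{il},\qquad Y_j^{il}=T_j(\partial_1^i\partial_2^lH_k)(X,\sigma^2).
\]

Since $Z_j\le J_1$, we have $\max_j|e_1|\sqrt{Z_j}=O_P(1)$. So if $i+l\ge2$,
\[
|\mathcal E_{il}|\le O_P(1)\sum_j(e_1^2Z_j+e_2^2)\,|Y_j^{il}|=O_P(1).
\]
If $i+l=1$, then $Y_j^{il}$ has conditional mean zero by \eqref{unbias}, except that $Y_j^{10}$ has conditional mean $4\kappa_3Z_j^{-1/2}$ when $k=4$. The martingale parts of $\mathcal E_{10}$ and $\mathcal E_{01}$ are $e_1O_P(\sqrt{I_{k-1}})$ and $e_2O_P(\sqrt{I_k})$, and both are $O_P(1)$. The exceptional mean contributes at most $C|e_1|J_3\le C|e_1|\sqrt{J_2J_4}$. Finally, replacing $\tilde m/m$ by $1$ in \eqref{expand} costs $O_P(I_k/\sqrt{I_1})$, and $I_k\le I_2$. Altogether,
\begin{equation}\label{linear}
J_k(\tilde\kappa_k-\kappa_k)=\cM_k+O_P\Big(\sqrt{I_5}+\sqrt{I_kI_2/I_1}\Big).
\end{equation}
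The right side is $O_P(\sqrt{I_k})$, so Lemma~\ref{lem:occ} gives the stated rate.

\emph{Step 4. The distribution.} For $x\ge1$,
\[
\tilde p_x-p_x=\frac{\tilde m}{1+V_1}\,\frac{V_{1x}-Q(1,x)V_1}x+p_x\Big(\frac{\tilde mV_1}{m(1+V_1)}-1\Big).
\]
The last bracket is $O_P(I_5^{-1/2})$. By \eqref{counts} and the Cauchy--Schwarz inequality,
\[
\Eu\sum_{x\ge1}x^{b-1}|V_{1x}-Q(1,x)V_1|\le C\sqrt{I_5}\,\Big(\sum_xx^rp_x\Big)^{1/2}\Big(\sum_{x\ge1}x^{2b-1-r}\Big)^{1/2}\le C\sqrt{I_5}.
\]
Since $1/(1+V_1)=O_P(1/I_5)$, the proof is complete. \hfill$\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:lower}} (Distance between conditioned processes).
\emph{(i)} Write $d=d(p,q)$. By the Cauchy--Schwarz inequality, $\sum_xx^5|\nu_x|\le Cd$. Hence
\[
\sum_{x>\sqrt N}x^i|\nu_x|\le CN^{(i-5)/2}d\quad(i\le4),\qquad\sum_{x>\sqrt N}(N+x)\tau_x\le2N^{-3}d^2 .
\]
Lemma~\ref{lem:hell} with $k=5$ now gives $h_N\le C\big(\sum_{i\le4}N^{2-i}\Delta_i^2+N^{-3}d^2\big)$. By Lemma~\ref{lem:occ}, $\Eu_p\sum_jh_{Z_j}\le CD_+^2$. We conclude by Lemma~\ref{lem:path} and Proposition~\ref{prop:compare}.

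\emph{(ii)} The $k$th moment is a polynomial in $\kappa_1,\dots,\kappa_k$. Let $\tilde m_k$ be the corresponding plug-in estimator, and let
\[
U(p)=\sum_{k=1}^4J_k\big(\tilde m_k-p(x^k)\big)^2+J_5\,\|\tilde p-p\|_{\ell^1}^2 .
\]
By Theorem~\ref{thm:upper} and Lemma~\ref{lem:occ}, there is $K$ such that the event $\{U(p)\le K\text{ and }KJ_k\ge I_k\text{ for all }k\}$ has $\Pn_p$-probability at least $1-\eta/2$, and $\{U(q)\le K\}$ has $\Pn_q$-probability at least $1-\eta/2$. These events are disjoint when $D_-^2>4K^2$. \hfill$\square$

\bigskip

\noindent\textbf{Proofs of Corollaries \ref{cor:minimax} and \ref{cor:phases}.}
Part (i) of Corollary~\ref{cor:minimax} follows from Theorem~\ref{thm:upper}, using $\tilde m_1,\dots,\tilde m_k$ if $k\le4$ and $\tilde p(g)$ if $k=5$. For part (ii), let $\bar\nu$ have generating function $s^{x_0}(s-1)^k$. It annihilates the polynomials of degree less than $k$, and $\bar\nu(g)\ne0$. Take $q=p+t\bar\nu$ with $t=c'I_k^{-1/2}$. Then $D_+^2\le CI_kt^2$. For small $c'$ we have $q\in\cP_r(\alpha/2)$ and, by Theorem~\ref{thm:lower}, $\|\Pn_p-\Pn_q\|_n\le1/3$. No estimate is at distance less than $t|\bar\nu(g)|/2$ from both $p(g)$ and $q(g)$, so the two error probabilities sum to at least $2/3$.

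For small $\alpha$, there are distributions with mean $m_n$ which satisfy the hypothesis of part (ii). So $p(g)$ is estimable if and only if $I_k\to\infty$. Corollary~\ref{cor:phases} now follows from \eqref{Isub}, \eqref{Isup} and Theorem~\ref{thm:upper}. \hfill$\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:clt}} (Asymptotic normality and efficiency).
Since $m\to1$ and $a_j\ge\ell_j$, for each $K$ the number of $j$ with $a_j\le K$ is eventually bounded. Hence $I_5=o(I_k)$ and $I_2=o(I_1)$, and \eqref{linear} becomes
\begin{equation}\label{linear2}
J_k(\tilde\kappa_k-\kappa_k)=\cM_k+o_P(\sqrt{I_k}).
\end{equation}
Below, $o_N(1)$ denotes a bounded quantity which tends to $0$ as $N\to\infty$, uniformly in the offspring distribution. The expected number of visits to a fixed finite set is $O(I_5)$. Therefore
\begin{equation}\label{neglect}
\Eu\sum_jZ_j^{2-k}\,|o_{Z_j}(1)|=o(I_k).
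\end{equation}

\emph{Step 1. Decorrelation.} Let $\vartheta_l=\sum_{i\le l}1/a_i$. Since $a_i=ma_{i-1}+1$, for $j\le l$ we have
\[
m^{l-j}a_j/a_l=\prod_{j<i\le l}(1-1/a_i)\le e^{-(\vartheta_l-\vartheta_j)} .
\]
By \eqref{pgf}, the $Q$-process started from $x$ is distributed, at any given time, as the sum of a $Q$-process started from $1$ and an independent Galton--Watson process started from $x-1$. The variable $A_l=\min(a_l/Z_l,K)$ is a $K^2/a_l$-Lipschitz function of $Z_l$. Hence
\begin{equation}\label{decor}
\Eu\big|\Eu[A_l\mid\cF_j]-\Eu A_l\big|\le CK^2e^{-(\vartheta_l-\vartheta_j)} .
\end{equation}
As $\sum_{l>j}a_l^{-1}e^{-(\vartheta_l-\vartheta_j)}\le1$, the variance of $\sum_jA_j/a_j$ is at most $CK^3I_3$ for $K\ge1$. The variables $a_l/Z_l$ are uniformly integrable by \eqref{size}. Letting $K\to\infty$, we get $J_3/\Eu J_3\to1$ when $I_3\to\infty$. The corresponding statement for $J_4$ follows from Lemma~\ref{lem:occ}.

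Choose $n'<n$ so that $\vartheta_n-\vartheta_{n'}\to\infty$ and $\vartheta_n-\vartheta_{n'}=o(I_k)$. This is possible because $\vartheta_n\ge I_k-1$ and the increments of $\vartheta$ are at most $1$. By \eqref{density}, \eqref{decor} and uniform integrability,
\begin{equation}\label{early}
\|\Pn-\Pu\|_{n'}\to0 .
\end{equation}

\emph{Step 2. Normality.} Condition on $Z_j=N$. The variable $\omega_jH_k(X_j,\sigma^2)$ is bounded in $L^{5/2}$ by \eqref{mom}, and $X_j$ is bounded in $L^9$ by \eqref{Q} and Rosenthal's inequality. As $N\to\infty$, $\omega_j\to1$ and $X_j/\sigma$ is asymptotically standard normal, uniformly over the class. Hence
\begin{equation}\label{hermite}
\big\|N^{k/2-1}\zeta_j-H_k(X_j,\sigma^2)\big\|_{L^2}=o_N(1),\qquad\Eu[\zeta_j^2\mid\cF_j]=N^{2-k}\{v+o_N(1)\}.
\end{equation}
By \eqref{neglect} and Step 1, $\sum_j\Eu[\zeta_j^2\mid\cF_j]/(v\,\Eu J_k)\to1$ in probability. Also $\sum_j\Eu|\zeta_j|^{5/2}\le CI_k=o(I_k^{5/4})$. The martingale central limit theorem \cite[Corollary 3.1]{HallHeyde} shows that $\cM_k/\sqrt{v\,\Eu J_k}$ is asymptotically standard normal under $\Pu$.

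The terms of $\cM_k$ with $j\ge n'$ have total variance at most $C\sum_{n'\le j<n}1/a_j=o(I_k)$. They are negligible under $\Pu$, and hence under $\Pn$ by Proposition~\ref{prop:compare}. The other terms are $\cF_{n'}$-measurable, so by \eqref{early} the same limit holds under $\Pn$. With \eqref{linear2}, this proves the first part.

\emph{Step 3. The likelihood ratio.} For small $|s|$, put $p^s=p+s\nu^k$ and let $Q_s$ be its kernel. The mean does not depend on $s$, so
\[
\partial_s\log Q_s(N,y)=N\,\frac{\big(\nu^k*(p^s)^{*(N-1)}\big)(y)}{(p^s)^{*N}(y)} .
\]
The Fourier transform of $\nu^k$ is $(e^{i\theta}-1)^k/k!$. That of $p^s$ has modulus at most $e^{-c\theta^2}$ on $[-\pi,\pi]$. Let $\mathfrak n$ be the $\mathcal N(0,\sigma^2)$ density and $X=(y-mN)/\sqrt N$. By Fourier inversion and dominated convergence, the numerator and denominator of the fraction are, uniformly in $y$,
\[
N^{-(k+1)/2}\Big\{\frac{(-1)^k}{k!}\,\mathfrak n^{(k)}(X)+o_N(1)\Big\}\qquad\text{and}\qquad N^{-1/2}\{\mathfrak n(X)+o_N(1)\}.
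\]
So $N^{k/2-1}\partial_s\log Q_s(N,y)-H_k(X,\sigma^2)/v\to0$, uniformly for bounded $X$. By \eqref{fourth} in the Appendix, the first term is bounded in $L^4(Q_s(N,\cdot))$. The second is bounded in $L^{9/4}$, so the convergence holds in $L^2$.

Now write $\sqrt{Q_t}-\sqrt{Q_0}=\frac12\int_0^t(\partial_s\log Q_s)\sqrt{Q_s}\,ds$. This formula shows first that $\sqrt{Q_s(N,\cdot)}-\sqrt{Q_0(N,\cdot)}=o_N(1)$ in $\ell^2$. By uniform integrability, the same is true after multiplication by $H_k(X,\sigma^2)$. Using the formula again, together with \eqref{hermite}, we find that $\eta_j=(Q_t/Q_0)^{1/2}(Z_j,Z_{j+1})-1$ satisfies
\[
\Eu\Big[\Big(\eta_j-\frac t{2v}\zeta_j\Big)^2\,\Big|\,\cF_j\Big]=t^2Z_j^{2-k}\,o_{Z_j}(1).
\]
By \eqref{neglect}, the sum of these terms tends to $0$ in mean. By Step 2, both $\sum_j\eta_j^2$ and $\sum_j\Eu[\eta_j^2\mid\cF_j]$ tend to $\beta^2/4$, and $\max_j|\eta_j|\to0$, in probability. The kernels have the same support, so $\Eu[\eta_j\mid\cF_j]=-\frac12\Eu[\eta_j^2\mid\cF_j]$. Therefore, on $\cF_n$,
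\[
\log\frac{d\Pu_{p^t}}{d\Pu_p}=2\sum_j\log(1+\eta_j)=\frac tv\,\cM_k-\frac{\beta^2}2+o_P(1)=\beta W_n-\frac{\beta^2}2+o_P(1).
\]
By Le Cam's first lemma the two $Q$-process laws are mutually contiguous. By Proposition~\ref{prop:compare}, so are the two conditioned laws. By \eqref{density}, the log-likelihood ratio of the latter differs from the one above by a bounded deterministic sequence. If $b$ is a limit point of this sequence, then along a subsequence the log-likelihood ratio converges under $\Pn_p$ to $\mathcal N(b-\beta^2/2,\beta^2)$. Contiguity forces $b=0$, which proves \eqref{LAN}. \hfill$\square$

\subsection{Proof of the result in Section \ref{sec:fixed}}

\noindent\textbf{Proof of Theorem \ref{thm:fixed}} (Separability).
Here constants may depend on $p$, $q$ and $z$. By Proposition~\ref{prop:compare}, separability is equivalent to $\|\Pu_p-\Pu_q\|_n\to1$. By Lemma~\ref{lem:path}, it holds if $\sum_{j\ge0}h_{Z_j}=\infty$ $\Pu_p$-a.s.

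It fails if $\Eu_p\sum_{j\ge0}h_{Z_j}<\infty$. Indeed, the Markov property then provides a state $x$ with $\Eu_{p,x}\sum_{j\ge0}h_{Z_j}\le1/36$. Started from $x$, the two laws are within distance $1/2$ for every $n$. Both kernels allow all steps $\pm1$ between positive integers, so some path from $z$ to $x$ has positive probability under both. The distance from $z$ is thus bounded away from $1$.

\emph{(i)} Suppose that $p$ is subcritical. Its $Q$-process is irreducible and recurrent \cite[Section I.14]{AN}. The row $Q(1,\cdot)$ and the entry $Q(2,1)$ determine the offspring distribution, so $h_1+h_2>0$ and the series diverges. Suppose next that both means are at least $1$, and that the means or the variances differ. Then $\liminf_Nh_N>0$ by the central limit theorem, and $\limsup_jZ_j=\infty$ a.s.\ by \eqref{size}. Again the series diverges.

For the remaining parts, let $\chi_p$ be the characteristic function of $p$, and let $\theta=N^{-1/2}$. Since the means and variances agree, $N\{\chi_q(\theta)-\chi_p(\theta)\}\to0$, and the two size-biased distributions have the same mean. The ratio of the characteristic functions of $Q_q(N,\cdot)$ and $Q_p(N,\cdot)$ at $\theta$ is therefore
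\[
1+N\{\chi_q(\theta)-\chi_p(\theta)\}(1+o(1))+o(\theta).
\]
Their moduli tend to $e^{-\sigma^2/2}$, and their difference is at most $2\sqrt{h_N}$ in modulus. So for large $N$,
\begin{equation}\label{hlower}
\sqrt{h_N}\ge cN\,|\chi_q(\theta)-\chi_p(\theta)|-o(N^{-1/2}).
\end{equation}

\emph{(ii)} If $\Delta_3\ne0$, then \eqref{hlower} gives $h_N\ge c/N$ for large $N$. Here $I_3\to\infty$ and $I_5$ is bounded. By Lemma~\ref{lem:occ}, almost surely $\sum_{j\ge0}1/Z_j=\infty$ and each state is visited finitely often. So the series diverges.

If $\Delta_3=0$, then $|\sum_{x\le\sqrt N}x^i\nu_x|\le CN^{(i-4)/2}$ for $1\le i\le3$. Lemma~\ref{lem:hell} with $k=4$ gives $h_N\le C\bar h_N$, where
\[
\bar h_N=N^{-2}+\sum_{x>\sqrt N}x^2|\nu_x| .
\]
This sequence is non-increasing, and it is summable because the fourth moments are finite. By \eqref{size}, $\sum_{j\ge0}\Pu_p(Z_j\le y)\le Cy$. Summation by parts gives $\Eu_p\sum_{j\ge0}\bar h_{Z_j}\le C\sum_N\bar h_N<\infty$.

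\emph{(iii)} For real $N\ge1$, let
\[
\varrho(N)=\sum_{x\ge1}x^2|\nu_x|\min\big(x/\sqrt N,\ \sqrt N/x\big).
\]
Then $cN^{-1/2}\le\varrho(N)\le C$ and $\sum_{l\ge0}\varrho(m^l)<\infty$. Expanding $e^{i\theta x}$ to second order for $x\le\sqrt N$, and to first order for $x>\sqrt N$, gives
\[
N\{\chi_q(\theta)-\chi_p(\theta)\}=\tfrac12\Psi(\sqrt N)+O(\varrho(N)).
\]
With \eqref{hlower}, and Lemma~\ref{lem:hell} for $k=3$, we obtain
\begin{equation}\label{two}
c\,\Psi(\sqrt N)^2-C\varrho(N)\le h_N\le C\,\Psi(\sqrt N)^2+C\varrho(N).
\end{equation}
If $N'/N$ stays in a compact subset of $(0,\infty)$, then $\varrho(N')\asymp\varrho(N)$ and $\Psi(\sqrt{N'})-\Psi(\sqrt N)=O(\varrho(N))$. In particular, \eqref{criterion} is equivalent to $\sum_l\Psi(m^{l/2})^2=\infty$.

Under $\mbP_p$, the martingale $Z_j/(zm^j)$ converges a.s.\ and in $L^2$, and its limit is the density of $\Pu_p$. The limit is therefore positive and finite $\Pu_p$-a.s. So \eqref{criterion} and \eqref{two} imply that $\sum_{j\ge0}h_{Z_j}=\infty$ a.s. Conversely, \eqref{size} gives $\Pu_p(m^l\le Z_j<m^{l+1})\le Cm^{-|j-l|}$. If \eqref{criterion} fails, then
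\[
\Eu_p\sum_{j\ge0}h_{Z_j}\le C\sum_{l\ge0}\big\{\Psi(m^{l/2})^2+\varrho(m^l)\big\}<\infty ,
\]
and $p$ and $q$ are not separable. \hfill$\square$

\subsection{Proof of the result in Section \ref{sec:bd}}

\noindent\textbf{Proof of Theorem \ref{thm:bd}} (Optimal rate from counts).
Let $p^\theta$ be the law of the population at time $\delta$, started from one individual. For every $r$ there is $\alpha$ such that $p^\theta\in\cP_r(\alpha)$ for all $\theta$ in a compact neighbourhood of $\Theta$. The generating function $F(t,s)$ of the population at time $t$ solves $\partial_tF=\Phi(F)$, where
\[
\Phi(s)=\mu(1-s)+\sum_{k=2}^M\lambda_k(s^k-s).
\]
The derivatives $\Phi_i=\Phi^{(i)}(1)$, $1\le i\le M$, are an invertible linear function of $\theta$, and $\Phi_1=\rho$. Differentiate the equation $i$ times at $s=1$. For $i\ge2$, this shows that the $i$th factorial moment of $p^\theta$ equals
\[
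\Phi_i\int_0^\delta e^{\rho(\delta-t)}e^{i\rho t}\,dt
\]
plus a smooth function of $\Phi_1,\dots,\Phi_{i-1}$. The first moment is $e^{\rho\delta}$. This triangular system expresses $\theta$ as a smooth function of the first $M$ moments of $p^\theta$, defined whenever the first is positive. Insert the estimators of Corollary~\ref{cor:minimax}(i) and project onto $\Theta$. The error is $O_P(I^{-1/2})$.

For the lower bound, let $\theta(t)$ correspond to $\Phi(s)+t(1-s)^M$. The first $M-1$ moments of $p^{\theta(t)}$ do not depend on $t$. The rates $\mu$, $\lambda$ and $\lambda_k$ change by $t$, $(M-1)t$ and $(-1)^k\binom Mkt$. The derivative of $\bar m=1+(\rho+\mu)/\lambda$ is $\{1-(M-1)(\bar m-1)\}/\lambda\le-(M-2)/\lambda$.

Let $Y$ be the score in $t$ of the path from one individual, observed continuously on $[0,\delta]$, and let $\xi$ be the final size. Then $|Y|$ is at most a constant times the sum of the number of jumps and the total time lived. By comparison with a pure birth process, $Y$ and $\xi$ have bounded moments of all orders. Since $\partial_tp_x^{\theta(t)}=\mbE[Y;\xi=x]$, the Cauchy--Schwarz inequality gives
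\[
\sum_x(1+x)^8\Big(\partial_t\sqrt{p_x^{\theta(t)}}\Big)^2\le\tfrac14\,\mbE\big[(1+\xi)^8Y^2\big]\le C .
\]
Hence $d(p^\theta,p^{\theta(t)})\le C|t|$. As $|\Delta_k|\le2d$ for $k\le4$, and $\Delta_k=0$ for $k<M$, we get $D_+^2\le CIt^2$. Take $t=c'I^{-1/2}$ and conclude as in the proof of Corollary~\ref{cor:minimax}. \hfill$\square$

\appendix
\section{Appendix}\label{sec:app}

\subsection{Generating function estimates}\label{app:gf}

\noindent\textbf{Proof of Lemma \ref{lem:gf}.}
We have $p_1u\le1-f(s)\le mu$ and
\[
p_2u^2\le mu-(1-f(s))=\mbE\big[(1-u)^\xi-1+\xi u\big]\le\tfrac12u^2\,\mbE\xi^2 .
\]
So the shape function $\psi(s)=1/(1-f(s))-1/(mu)$ lies in $[c,C]$. Writing $u_j=1-f_j(s)$, we get
\[
\frac{m^j}{u_j}=\frac1u+\sum_{i<j}m^{i+1}\psi(f_i(s))\asymp\frac1u+\ell_j ,
\]
which is \eqref{uj}. Let $R(s)=(1-f(s))/(mu)=1/(1+mu\,\psi(s))$. Then
\begin{equation}\label{prodR}
\prod_{i<j}R(f_i(s))=\frac{u_j}{m^ju}\asymp\frac1{1+u\ell_j}.
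\end{equation}
We also have
\begin{equation}\label{ancestors}
f_j(s)^{z-1}\le e^{1-zu_j}\le C(1+zu_j)^{-2},\qquad(1+zu_j)(1+u\ell_j)\asymp1+ua_j .
\end{equation}

Next, $1-f(s)-uf'(s)=\mbP(\mathrm{Bin}(\xi,u)\ge2)\ge p_2u^2$, and $R(s)\ge e^{-Cu}$. Therefore, for some $\gamma\in(0,1]$,
\[
\frac{f'(s)}m=R(s)\,\frac{uf'(s)}{1-f(s)}\le R(s)\,e^{-cu}\le R(s)^{1+\gamma}.
\]
With \eqref{pgf}, \eqref{prodR} and \eqref{ancestors}, this gives $\Eu s^{Z_j-1}\le C(1+ua_j)^{-1-\gamma}$. For $y\ge1$, take $u=1/y$ and use $(1-1/y)^{y-1}\ge1/e$ to obtain the first bound in \eqref{size}. For $y<1$ that bound is trivial. Integrating over $s$ gives $\Eu[1/Z_j]\le C/a_j$. From \eqref{Q}, $\Eu Z_{j+1}=m\,\Eu Z_j+\sigma^2/m$, so $\Eu Z_j=zm^j+\sigma^2\ell_j/m\asymp a_j$. Jensen's inequality completes \eqref{size}.

Finally, let $p\in\cP_3(\alpha)$. Both $f'(s)/m$ and $R(s)^2$ lie in $[c,1]$ and equal $1-uf''(1)/m+O(u^2)$. Their ratio is thus $e^{O(u^2)}$. If $m^j\le2$, then $u_i\le Cm^i/(1+\ell_i)\le C/(i+1)$ for $i<j$, so $\sum_{i<j}u_i^2\le C$. Now \eqref{square} follows from \eqref{prodR} and \eqref{ancestors}. \hfill$\square$

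\subsection{Hellinger distance between the transition kernels}\label{app:hell}

\noindent\textbf{Proof of Lemma \ref{lem:hell}.}

\emph{Step 1. Interpolation.} For $0<t<1$, let $p^t=p+t\nu\in\cP_2(\alpha)$, with mean $m_t$ and kernel $Q_t$. In this proof the $\xi_i$ have distribution $p^t$. Put $t_*=\min(t,1-t)$, so that $\nu_x^2/p^t_x\le2\tau_x/t_*$. For a signed measure $\beta$ of total mass zero on the support of $p^t$, define
\[
\mathcal D\beta=N\,\beta*(p^t)^{*(N-1)},\qquad[\beta]^2=\sum_y\frac yN\,\frac{\mathcal D\beta(y)^2}{\mbP(S_N=y)} .
\]
Then $[\,\cdot\,]$ is a seminorm. We have $\partial_t\log Q_t(N,y)=\mathcal D\nu(y)/\mbP(S_N=y)-\partial_t\log m_t$, and the subtracted term is the mean of the first under $Q_t(N,\cdot)$. So the Fisher information of $Q_t(N,\cdot)$ is at most $[\nu]^2/m_t$. By Minkowski's inequality,
\[
\sqrt{h_N}\le C\int_0^1[\nu]\,dt .
\]
As $t_*^{-1/2}$ is integrable, it suffices to bound $t_*[\nu]^2$ by the expression in the lemma.

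If $\mathcal D\beta(y)=\mbE[Y;S_N=y]$ for all $y$, then $[\beta]^2\le\mbE[Y^2S_N/N]$ by the Cauchy--Schwarz inequality. One possible choice is $Y=\sum_{i\le N}(\beta/p^t)(\xi_i)$, a sum of independent centred variables. For this choice $\mbE[Y^2S_N/N]=\mbE[Y^2\xi_1]$ by symmetry, and so
\begin{equation}\label{crude}
[\beta]^2\le C\sum_x(N+x)\,\beta_x^2/p_x^t .
\end{equation}
Taking $\beta=\nu$ proves the lemma for $N$ below any fixed $N_0$. From now on $N$ is large.

\emph{Step 2. Large families.} Write $\nu=\nu'+\nu''$, where $\nu''$ agrees with $\nu$ on $\{x>\sqrt N\}$, has mass $-\sum_{x>\sqrt N}\nu_x$ at $0$, and vanishes elsewhere. Both parts have total mass zero. Since $(\nu_0'')^2\le4\sum_{x>\sqrt N}\tau_x$ and $p_0^t\ge\alpha$, we obtain from \eqref{crude} that
\[
t_*[\nu'']^2\le C\sum_{x>\sqrt N}(N+x)\tau_x .
\]
For the same reasons, $t_*\sum_x(\nu_x')^2/p_x^t\le C\sum_x\tau_x$.

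\emph{Step 3. Small families.} Because $p_0^t,p_1^t\ge\alpha$, each of $\xi_2,\dots,\xi_N$ can be generated by tossing a fair $\{0,1\}$-valued coin with probability $2\alpha$, and by drawing from a residual distribution otherwise. Let $B\sim\mathrm{Bin}(N-1,2\alpha)$ be the number of coins, $U$ their sum, and $U'$ the sum of the other draws. Given $B$, the variable $U$ is $\mathrm{Bin}(B,1/2)$ and is independent of $U'$. For $0\le x\le\sqrt N$, let
\[
E_x=\big\{B\ge\alpha N,\ |U+x-B/2|\le B/4\big\},\qquad L(x)=\binom B{U-x}\Big/\binom BU .
\]
By Hoeffding's inequality, $\mbP(E_x^c)\le Ce^{-cN}$. Shifting the value of $U$ by the integer $x$ gives
\[
\mbP(E_x,\ x+U+U'=y)=\mbE[L(x);\ E_0,\ U+U'=y].
\]
Hence $\mathcal D\nu'(y)=\mbE[Y_1+Y_2;S_N=y]$, where
\[
Y_1=N\,\frac{\nu'_{\xi_1}}{p^t_{\xi_1}}\,\mathbf 1_{E_{\xi_1}^c},\qquad
Y_2=\frac N{p_0^t}\,\mathbf 1_{\{\xi_1=0\}}\,\mathbf 1_{E_0}\sum_x\nu_x'L(x).
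\]
The variable $(U+U')/N$ is bounded in $L^2$. Conditioning on $\xi_1$ and using Step 2, we get $t_*\,\mbE[Y_1^2S_N/N]\le Ce^{-cN}\sum_x\tau_x$.

\emph{Step 4. Taylor expansion.} Work on $E_0$, extend $L$ to real $x\in[0,\sqrt N]$ by the Gamma function, and put $W=(2U-B)/\sqrt N$. Then
\[
(\log L)'(x)=(\log\Gamma)'(U-x+1)-(\log\Gamma)'(B-U+x+1),
\]
and both arguments are at least $\alpha N/8$. For $i\ge2$ and $w\ge1$ we have $|(\log\Gamma)^{(i)}(w)|\le Cw^{1-i}$. It follows that
\[
|(\log L)'(x)|\le C(1+|W|)N^{-1/2},\qquad|(\log L)^{(i)}(x)|\le CN^{1-i}\le CN^{-i/2}\quad(2\le i\le5).
\]
Since $L(0)=1$, this gives $|L^{(i)}(x)|\le CN^{-i/2}e^{C|W|}$ for $i\le5$. The measure $\nu'$ has mass zero and agrees with $\nu$ on $[1,\sqrt N]$. By Taylor's formula,
\[
|Y_2|\le Ce^{C|W|}\Big[\sum_{i=1}^{k-1}N^{1-i/2}\Big|\sum_{x\le\sqrt N}x^i\nu_x\Big|+N^{1-k/2}\sum_{x\le\sqrt N}x^k|\nu_x|\Big].
\]
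Finally, $\mbE[e^{aW}\mid B]\le e^{a^2/2}$ for all real $a$, so $\mbE[e^{2C|W|}S_N/N]$ is bounded. Adding the contributions of $\nu''$, $Y_1$ and $Y_2$ proves the lemma. \hfill$\square$

\medskip

We record a consequence used in the proof of Theorem~\ref{thm:clt}. Apply Steps 3 and 4 to the distribution $p^s=p+s\nu^k\in\cP_2(\alpha/2)$, with $\nu'=\nu^k$. The ratio $\nu^k/p^s$ is bounded, and the moments of $\nu^k$ of order less than $k$ vanish. So $|Y_1|\le CN$, with $Y_1=0$ outside an event of probability at most $Ce^{-cN}$, and $|Y_2|\le CN^{1-k/2}e^{C|W|}$. Since $\partial_s\log Q_s(N,y)=\mbE[Y_1+Y_2\mid S_N=y]$, Jensen's inequality gives
\begin{equation}\label{fourth}
\sum_yQ_s(N,y)\,\big|N^{k/2-1}\,\partial_s\log Q_s(N,y)\big|^4\le C .
\end{equation}
For bounded $N$, the same bound follows from the choice of $Y$ in Step 1.

\end{document}
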